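\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{MainTheorem}{Theorem~\ref{thm-main}}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\ads}{\mathsf{ADS}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\gdl}{\mathsf{GDL}}
\newcommand{\bst}{\mathsf{B}\Sigma^0_2}
\newcommand{\ist}{\mathsf{I}\Sigma^0_2}
\newcommand{\upper}{\mathcal{U}}
\newcommand{\alex}{\mathcal{A}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Pf}{\mathcal{P}_{\mathrm f}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\XX}{\mathcal{X}}
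\newcommand{\da}{{\downarrow}}
\newcommand{\bs}[1]{\mathbf{#1}}

\title{Reverse mathematics, forbidden suborders, and Noetherian spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frittaion, Hendtlass, Marcone, Shafer, and Van der Meeren showed that five
theorems producing Noetherian spaces from the subsets of a well-quasi-order
are equivalent to $\aca$. We determine the strength of these theorems on
every class of orders defined by finitely many forbidden finite suborders.
Over $\rca$ exactly five strengths occur: $\rca$ itself, $\Sigma^0_2$
bounding, the ascending-descending sequence principle, Dickson's lemma for
arbitrary well-orders, and $\aca$. The strength can be read off from the
forbidden orders. We also extend the original equivalence from
well-quasi-orders to Noetherian countable second-countable spaces, and we
prove a reversal for better-quasi-orders that those authors left open.
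\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{Noetherian} when its open sets satisfy the ascending chain
condition. A quasi-order $Q$ is a \emph{well-quasi-order} (\emph{wqo}) when it
has no \emph{bad} sequence, that is, no $(q_n)_{n\in\Nb}$ with
$q_m\nleq_Q q_n$ for all $m<n$. Passing to the power set can destroy the second
property, but Goubault-Larrecq~\cite{GL07} found that it preserves the first.
This paper asks which features of $Q$ determine the axioms needed for his
theorem.

Write $A\da$ for the downward closure of $A\subseteq Q$. For
$A,B\subseteq Q$, put $A\leq_Q^\flat B$ if $A\subseteq B\da$, and
$A\leq_Q^\sharp B$ if each element of $B$ is $\geq_Q$ some element of $A$.
These relations give quasi-orders $\Ps^\flat(Q)$ and $\Ps^\sharp(Q)$ on all
subsets, and $\Pf^\flat(Q)$ and $\Pf^\sharp(Q)$ on the finite subsets. A
quasi-order $R$ carries the \emph{Alexandroff topology} $\alex(R)$, consisting
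of the upward closed sets, and the \emph{upper topology} $\upper(R)$, generated
by the sets $R\setminus E\da$ with $E$ finite. Throughout, $\XX(Q)$ stands for
any one of the five spaces
\[
\alex(\Pf^\flat(Q)),\quad \upper(\Pf^\flat(Q)),\quad \upper(\Pf^\sharp(Q)),
\quad \upper(\Ps^\flat(Q)),\quad \upper(\Ps^\sharp(Q)).
\]
Our starting point is the main theorem of Frittaion, Hendtlass, Marcone,
Shafer, and Van der Meeren.

\begin{Theorem}[{\cite[Theorem~4.7]{FHMSV}}]\label{thm-source}
Over $\rca$, the statement ``if $Q$ is a wqo, then $\XX(Q)$ is Noetherian'' is
equivalent to $\aca$.
\end{Theorem}

The same holds for ``if $Q$ is a wqo, then so is $\Pf^\flat(Q)$''
\cite[Theorem~2.5]{FHMSV}, which sharpens a result of Marcone~\cite{M05}.
Closure of wqo's under binary products is much weaker. It lies strictly
between the ascending-descending sequence principle $\ads$ and the
chain-antichain principle, by work of Towsner (see \cite[Section~2]{M17}).
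Forbidden suborders have been used in this area by Freund, Marcone, Pakhomov,
and Sold\`a~\cite{FMPS}, who characterize by their means the finite orders that
$\aca$ proves to be better-quasi-orders (bqo's).

Say that $Q$ \emph{omits} a finite partial order $P$ if no induced suborder of
$Q$ is isomorphic to $P$, and that $Q$ is \emph{$\FF$-free} if it omits every
member of $\FF$. We write $P+P'$ for the linear sum, with $P$ below $P'$, and
$P\oplus P'$ for the disjoint sum. The chain and the antichain with $k$
elements are $C_k$ and $A_k$.

\begin{Definition}
We use four families of finite partial orders.
\begin{itemize}
\item $\LL$ consists of the \emph{laminar} orders, those generated from the
empty order by linear sums and the operation $P\mapsto C_1\oplus P$.
\item $\CC$ consists of the disjoint sums of chains.
\item $\CC_2$ consists of the orders $C_k\oplus C_\ell$ with $k,\ell\geq0$.
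\item $\CC_1$ consists of the orders $C_k\oplus A_\ell$ with $k,\ell\geq0$.
\end{itemize}
\end{Definition}

Let $\gdl$, the \emph{generalized Dickson lemma}, state that the product of
any finite sequence of well-orders, ordered coordinatewise, is a wqo.

\begin{MainTheorem}
Let $\FF$ be a finite set of finite partial orders. For each of the five
choices of $\XX$, the statement ``if $Q$ is an $\FF$-free wqo, then $\XX(Q)$ is
Noetherian'' is equivalent over $\rca$ to the system given by the following
table.
\end{MainTheorem}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|l|}
\hline
$\FF$ meets & $\FF$ is disjoint from & strength & examples\\
\hline
--- & $\LL$ & $\aca$ & all orders; interval orders\\
$\LL$ & $\CC$ & $\gdl$ & forests\\
$\LL$ and $\CC$ & $\CC_2$ & $\ads$ & width at most $w$, for fixed $w\geq2$\\
$\LL$ and $\CC_2$ & $\CC_1$ & $\bst$ & forests that are interval orders\\
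$\CC_1$ and $\CC_2$ & --- & $\rca$ & semiorders\\
\hline
\end{tabular}
\end{center}

Here forests are the orders omitting $A_2+C_1$, interval orders are those
omitting $C_2\oplus C_2$, and semiorders are the interval orders omitting
$C_3\oplus C_1$. Since $\CC_1\subseteq\LL\cap\CC$ and $\CC_2\subseteq\CC$,
every $\FF$ falls under exactly one row. The five systems are strictly
decreasing in strength. Theorem~\ref{thm-source} is the case $\FF=\emptyset$.

For the first row we only have to observe that an order constructed in
\cite{FHMSV} has laminar finite suborders. Most of the work goes into the upper
bounds in the other rows. These show that every reversal to $\aca$ must make
use of \emph{all} laminar orders.

We also vary the hypothesis in two other ways. Theorem~\ref{thm-top} replaces
the wqo by any Noetherian countable second-countable space. The same argument
shows that the topological forms of Higman's lemma and Kruskal's theorem are
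equivalent to the usual forms, which answers a question in
\cite[Section~7]{M17}. Proposition~\ref{prop-bqo} shows that ``if $Q$ is a bqo,
then so is $\Ps^\flat(Q)$'' implies $\aca$. This is the one reversal missing
from the table in the introduction of \cite{FHMSV}.

Section~\ref{sec-background} fixes conventions and compares the five spaces.
The upper bounds occupy Section~\ref{sec-upper} and the reversals
Section~\ref{sec-reversals}. The two variations are in
Section~\ref{sec-other}.

\section{Background}\label{sec-background}

\subsection{Reverse mathematics}

See \cite{Sim} for $\rca$ and $\aca$. A label on a result names the axioms used
in addition to $\rca$. ``Infinite'' means unbounded, and ``almost all'' means
all but boundedly many. A \emph{standard} number is one fixed in the
metatheory. We use the following known facts.

\begin{itemize}
\item The bounding scheme $\bst$ is equivalent over $\rca$ to the infinite
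pigeonhole principle for any finite number of colors~\cite{Hirst}, and $\rca$
does not prove it. For a standard number of colors, $\rca$ suffices. The
induction scheme $\ist$ implies $\bst$ and bounded $\Sigma^0_2$ comprehension.
\item $\ads$ says that each infinite linear order has an infinite ascending or
descending sequence. It implies $\bst$ and $\coh$~\cite{HS}. The latter says
that for each sequence of sets $(R_i)_{i\in\Nb}$ there is an infinite set
which, for each $i$, is almost contained in $R_i$ or almost disjoint from it.
\item $\ads$ fails in the $\omega$-model of recursive sets (see \cite{HS}),
does not imply $\ist$~\cite{CSY}, and has an $\omega$-model in which $\aca$
fails~\cite{SS}.
\item Over $\rca$, $\ist$ is equivalent to the statement that the ordinal power
$\alpha^\omega$ is a well-order whenever $\alpha$ is
\cite[Theorem~5]{Uft}.
\end{itemize}

\begin{Lemma}[$\rca$]\label{lem-gdl}
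If the product of any two well-orders is a wqo, then $\ads$ holds. Moreover,
$\gdl$ implies $\ist$.
\end{Lemma}

\begin{proof}
The first part is in essence an observation of Frittaion, Marcone, and Shafer
(see \cite[Section~2]{M17}). If $L$ is a counterexample to $\ads$, then $L$ and
its reverse are well-orders, and an injective enumeration of the diagonal of
their product is bad. For the second part, a descending sequence in
$\alpha^\omega$ stays within some lexicographic power $\alpha^r$, and is
therefore bad in the coordinatewise order.
\end{proof}

Every $\omega$-model of $\ads$ satisfies $\gdl$, as one can apply $\ads$ to each
coordinate in turn. So the five systems in the table are distinct.

\subsection{Well-quasi-orders and forbidden suborders}

The four families of the introduction are closed under suborders. Put
\[
H_0=C_1,\qquad H_{j+1}=C_1\oplus(H_j+H_j).
\]
The laminar orders are exactly the suborders of the $H_j$. Each $H_j$ is the
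intersection of two linear orders, because $+$ and $\oplus$ preserve this
property.

Let $\mathsf N$ be the four-element order whose only strict relations are
$a<c$, $b<c$, and $b<d$. The nonempty finite orders omitting $\mathsf N$ are
those generated from points by $+$ and $\oplus$ (see \cite{VTL}). If a disjoint
sum of two orders omits $C_2\oplus C_2$, then one summand is an antichain.
Hence every finite order omitting $\mathsf N$ and $C_2\oplus C_2$ is laminar.
The converse follows, in $\rca$, by induction on the construction of a laminar
order: neither $\mathsf N$ nor $C_2\oplus C_2$ has an isolated point or is a
nontrivial linear sum.

In $\rca$, every subset $X$ of a wqo has a \emph{finite basis}, that is, a
finite $B\subseteq X$ such that each element of $X$ is $\geq_Q$ an element of
$B$ \cite[Lemma~4.8]{M05}. We treat infinite $\Sigma^0_1$ subsets of $Q$ as
suborders, by pulling the order back along an injective enumeration. For sets
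$K,K'\subseteq Q$, the notation $K<_QK'$ means that every element of $K$ is
strictly below every element of $K'$. We omit the braces around singletons.

\subsection{The five spaces in second-order arithmetic}

We use the codings of \cite[Section~3]{FHMSV}, which for countable spaces are
those of Dorais~\cite{Dor}. A space is Noetherian if and only if the union of
any sequence of basic open sets equals the union of an initial segment of that
sequence \cite[Propositions~3.2 and~3.12]{FHMSV}. The basic open sets of
$\upper(\Ps^\flat(Q))$ and $\upper(\Ps^\sharp(Q))$ are indexed by
$\bs i\in\Pf(Q)$. They are, respectively,
\begin{equation}\label{eq-base}
\{X:\bs i\subseteq X\da\}\qquad\text{and}\qquad
\{X:X\cap\bs i\da=\emptyset\}.
\end{equation}

\begin{Proposition}[$\rca$]\label{prop-compare}
Let $Q$ be a quasi-order. If $\Pf^\flat(Q)$ is a wqo, then all five spaces are
Noetherian. If any of the five is Noetherian, then so is
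$\upper(\Pf^\flat(Q))$.
\end{Proposition}

\begin{proof}
By \cite[Proposition~3.8]{FHMSV}, a quasi-order $R$ is a wqo exactly when
$\alex(R)$ is Noetherian, and then $\upper(R)$ is Noetherian. By
\cite[Theorem~3.19]{FHMSV}, if $\upper(\Ps^\flat(Q))$ or
$\upper(\Ps^\sharp(Q))$ is Noetherian, then so is the corresponding space of
finite sets. Two implications remain.

Suppose that $\Pf^\flat(Q)$ is a wqo. Both sets in \eqref{eq-base} shrink as
$\bs i$ increases in $\leq_Q^\flat$. A finite basis for a sequence of indices
thus gives a finite subunion equal to the whole union, and both spaces are
Noetherian.

Suppose that $(\bs a_n)$ is bad in $\Pf^\flat(Q)$. The set
$V_n=\{\bs x\in\Pf(Q):\bs x\cap\bs a_n\da=\emptyset\}$ is basic open in
$\upper(\Pf^\sharp(Q))$, since its complement is the $\leq_Q^\sharp$-downward
closure of $\{\{q\}:q\in\bs a_n\}$. The finite set
$(\bigcup_{m<n}\bs a_m)\setminus\bs a_n\da$ belongs to $V_n$ and to no $V_m$
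with $m<n$. So $\upper(\Pf^\sharp(Q))$ is not Noetherian.
\end{proof}

\section{Noetherian spaces from orders with forbidden suborders}
\label{sec-upper}

By Proposition~\ref{prop-compare}, our task is to show that $\Pf^\flat(Q)$ is a
wqo. We may pass to the antisymmetric quotient of $Q$. Accordingly, throughout
this section \emph{$Q$ is a partial order and a wqo, and $k\geq2$ is standard}.
All inductions on the index $j$ of $H_j$ take place in the metatheory.

\begin{Definition}[$\rca$]
An \emph{obstruction} is a bad sequence $(\bs a_n)_{n\in\Nb}$ in
$\Pf^\flat(Q)$ whose terms are antichains. Its \emph{support} is
$\bigcup_n\bs a_n$.
\end{Definition}

Any bad sequence in $\Pf^\flat(Q)$ becomes an obstruction on replacing each
term by its maximal elements. The support is infinite because the terms are
distinct. Subsequences of obstructions are obstructions. If $\bs a_n\cap F$ is
independent of $n$, then $(\bs a_n\setminus F)$ is again an obstruction.

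\subsection{Orders without two long incomparable chains}

For a $k$-element chain $c=\{c_1<_Q\dots<_Qc_k\}$, let $E(c)$ be the set of
points incomparable with every $c_i$.

\begin{Lemma}[$\rca$]\label{lem-least}
Suppose that $Q$ omits $C_k\oplus C_k$. Every infinite $\Sigma^0_1$ set
$X\subseteq Q$ contains a $k$-element chain lying below almost all elements of
$X$. Consequently each $E(c)$ is finite.
\end{Lemma}

\begin{proof}
It suffices to find one point of $X$ below almost all of $X$, and then to
iterate. For $1\leq i\leq2k$, let $B_i$ be a finite basis for
$X\setminus\bigcup_{i'<i}B_{i'}$, and put $G=\bigcup_iB_i$. Each
$x\in X\setminus G$ lies above a chain $b_1<_Q\dots<_Qb_{2k}$ with
$b_i\in B_i$. Among the $k$-element chains in $G$, fix one, $c$, whose top is
$\leq_Q$-minimal. Some point of $c$ is comparable with one of
$b_{k+1},\dots,b_{2k}$, so $c_1\leq_Qb_{2k}$ or $b_{k+1}\leq_Qc_k$. The second
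alternative gives $b_k<_Qc_k$, contrary to minimality. Thus $c_1<_Qx$ for all
$x\in X\setminus G$. For the last assertion, note that no $E(c)$ contains a
$k$-element chain.
\end{proof}

\begin{Lemma}[$\rca$]\label{lem-move}
Suppose that $Q$ omits $C_k\oplus C_k$, and that either $\bst$ holds or $Q$
omits $C_k\oplus A_k$. Let $S$ be the support of an obstruction.
\begin{enumerate}[(i)]
\item If infinitely many elements of $S$ lie above the $k$-element chain $c$,
then some obstruction is supported within $\{x\in S:x>_Qc_1\}$.
\item There are $q\in S$ and an obstruction supported within the set of
elements of $S$ incomparable with $q$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $(\bs a_n)$ be the given obstruction. If $Q$ omits $C_k\oplus A_k$, then
$E(c)$ has neither a chain nor an antichain of size $k$, so $|E(c)|<k^2$. Under
either hypothesis, then, we may apply the infinite pigeonhole principle to
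colorings by elements and subsets of $E(c)$. Observe also that
\begin{equation}\label{eq-above}
\text{if $\bs a_n$ has an element above $c$, then }
c_1<_Q\bs a_n\setminus E(c),
\end{equation}
because no element of the antichain $\bs a_n$ can then be $\leq_Q$ any $c_i$.

For (i), infinitely many $\bs a_n$ have an element above $c$. Pass to a
subsequence of these on which $\bs a_n\cap E(c)$ is constant, remove $E(c)$,
and apply \eqref{eq-above}.

For (ii), take $c\subseteq S$ from Lemma~\ref{lem-least}, and fix $m$ with
$c_1\in\bs a_m$. For each of the infinitely many $n>m$ such that $\bs a_n$ has
an element above $c$, choose $q_n\in\bs a_m\setminus\bs a_n\da$. This point is
not $\leq_Q$ any $c_i$. It is not above any $c_i$ either, as $\bs a_m$ is an
antichain. So $q_n\in E(c)$. Pass to a subsequence on which $q_n=q$ and
$\bs a_n\cap E(c)$ are constant, and remove $E(c)$. Each remaining point $y$
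satisfies $q\nleq_Qy$ by the choice of $q$, and $y\nleq_Qq$ by
\eqref{eq-above}.
\end{proof}

\begin{Theorem}[$\rca$]\label{thm-rca}
If $Q$ omits $C_k\oplus C_k$ and $C_k\oplus A_k$, then $\Pf^\flat(Q)$ is a wqo.
\end{Theorem}

\begin{proof}
Given an obstruction, apply Lemma~\ref{lem-move}(ii) $k$ times in succession.
We obtain an antichain of size $k$ and infinitely many points incomparable with
all its elements. These points include a $k$-element chain by
Lemma~\ref{lem-least}, a contradiction.
\end{proof}

\begin{Theorem}[$\bst$]\label{thm-bst}
If $Q$ omits $C_k\oplus C_k$ and $H_k$, then $\Pf^\flat(Q)$ is a wqo.
\end{Theorem}

\begin{proof}
Call a finite order $P$ \emph{unavoidable} if the support $S$ of every
obstruction contains a copy of $P$ with infinitely many upper bounds in $S$. We
show that every $H_j$ is unavoidable. The case $j=k$ then shows that there are
no obstructions. Lemma~\ref{lem-least} gives the case $j=0$.

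Suppose that $H_j$ is unavoidable, and take such a copy $K$ in a support $S$.
Lemma~\ref{lem-least} gives a $k$-element chain $c>_QK$ below infinitely many
elements of $S$. Applying the hypothesis to the obstruction provided by
Lemma~\ref{lem-move}(i), we see that $H_j+H_j$ is unavoidable.

Again let $S$ be a support. Let $X$ be the $\Sigma^0_1$ set of those $q\in S$
for which $S$ contains a copy $K$ of $H_j+H_j$ and a $k$-element chain $c>_QK$,
with $q$ incomparable with all of $K\cup c$. This set is infinite. Indeed, for
any finite $F$, the pigeonhole principle applied to the traces on $F$ gives an
obstruction supported within $S\setminus F$. Apply Lemma~\ref{lem-move}(ii) to
it. The resulting point $q\notin F$ belongs to $X$, by the unavoidability of
$H_j+H_j$ and Lemma~\ref{lem-least}.

By Lemma~\ref{lem-least}, some $q\in X$ is below infinitely many elements of
$S$. Let $K$ and $c$ witness $q\in X$. A point above $q$ is not $\leq_Q$ any
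$c_i$, so it lies in the finite set $E(c)$ or above $c_1$. Thus $K\cup\{q\}$ is
a copy of $H_{j+1}$ with infinitely many upper bounds in $S$.
\end{proof}

\subsection{Orders omitting a laminar order}

We now allow long incomparable chains. The aim is to cut the terms of an
obstruction into a fixed finite number of pieces, each of which moves along a
chain as $n$ varies.

The first step is to obtain ascending subsequences from $\ads$ alone. For
arbitrary wqo's this is impossible, since it would give closure under products.
A related result for trees is due to Cervelle, Gaudelier, and
Patey~\cite{CGP}. The use of a lexicographic order goes back to the proof of
$\coh$ from $\ads$ in \cite{HS}.

\begin{Lemma}[$\ads$]\label{lem-ascend}
If $Q$ omits $H_k$, then every injective sequence in $Q$ has a strictly
ascending subsequence.
\end{Lemma}

\begin{proof}
Identify the terms with their indices, so that $Q$ has domain $\Nb$. A
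descending sequence in a linear extension of $Q$ is bad. After applying $\ads$
to a linear extension and reindexing, we may therefore assume that $m<_Qn$
implies $m<n$. By $\coh$, we may also assume that each point is $<_Q$ almost
all points or only finitely many. Consider the definable collection
\[
D=\{m:m<_Qn\text{ for almost all }n\},
\]
which is downward closed in $Q$. Every infinite $\Sigma^0_1$ set meets $D$, by
the pigeonhole principle applied to a finite basis. In particular $D$ is
unbounded. If $D$ exists as a set, we can choose an ascending sequence in it by
recursion. Suppose that it does not.

Order $\Nb$ by comparing the characteristic functions of the finite sets $n\da$
lexicographically. This is a linear extension of $Q$, so by $\ads$ it agrees
with $<$ on an infinite set $T$. Say that $t\in T$ is \emph{wrong below $s$} if
$t'\da\cap[0,s)\neq t\da\cap[0,s)$ for some $t'>t$ in $T$. This is a
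$\Sigma^0_1$ condition with the following properties.
\begin{enumerate}[(a)]
\item If $t$ is not wrong below $s$, then $t\da\cap[0,s)=D\cap[0,s)$.
\item If $t$ is wrong below $s$, then some $p<s$ belongs to $D\setminus t\da$.
\end{enumerate}
Item (a) follows from our use of $\coh$. For (b), all large $t'\in T$ have
$t'\da\cap[0,s)$ lexicographically greater than $t\da\cap[0,s)$, so
$t'\da\setminus t\da$ contains a number below $s$. One such number occurs for
infinitely many $t'$, and hence is in $D$.

We show by induction on $j$ that $D\setminus[0,b)$ contains a copy of $H_j$ for
every $b$. For $j=k$ this is a contradiction. The case $j=0$ holds because $D$
is unbounded.

Assume the assertion for $j$. Almost every point is above a given copy of $H_j$
in $D$, so each $D\setminus[0,s)$ contains a copy of $H_j+H_j$, and almost
every point is above that copy. We can therefore find, by searching, copies
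$K_s\subseteq[s,\infty)$ of $H_j+H_j$ and points $t_s\in T$ with $K_s<_Qt_s$.
The search does not require $K_s\subseteq D$. There are infinitely many $s$ for
which $t_s$ is wrong below $s$, since otherwise (a) would give a $\Delta^0_1$
definition of $D$.

Fix $b$. By $\bst$, choose $s_0\geq b$ such that $D\cap[0,b)<_Qn$ for all
$n\geq s_0$. The $\Sigma^0_1$ set
\[
\{t_s:s\geq s_0\text{ and $t_s$ is wrong below }s\}
\]
is infinite, so it meets $D$. Take a corresponding $s$, and take $p$ as in (b).
Then $K_s\subseteq D$, and $p\geq b$ by the choice of $s_0$. The point $p$ is
not below any element of $K_s$ because $p\nleq_Qt_s$. It is not above any
because $p<s$. So $K_s\cup\{p\}$ is a copy of $H_{j+1}$ in $D\setminus[0,b)$.
\end{proof}

\begin{Definition}[$\rca$]
Let $F\subseteq Q$ be finite. Points $x$ and $y$ are in the same
\emph{$F$-class} if, for every $f\in F$, we have
$x\leq_Qf\leftrightarrow y\leq_Qf$ and $f\leq_Qx\leftrightarrow f\leq_Qy$. A
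\emph{class} is an $F$-class for some $F$, and a \emph{constructible set} is a
union of $F$-classes for some $F$.

A class $B$ is \emph{indivisible} if, for some $j<k$, it omits $H_{j+1}$ and,
for every finite $F$, the set $B\setminus F$ contains a copy of $H_j$ that lies
in a single $F$-class.
\end{Definition}

Classes are order-convex. The constructible sets form a Boolean algebra
containing the finite sets. Indivisible classes are infinite.

\begin{Lemma}[$\bst$]\label{lem-partition}
Suppose that $Q$ omits $H_k$. Assume either $\ist$ or that there is a standard
bound on the size of families of pairwise disjoint infinite classes. Then $Q$
can be partitioned into a finite set and finitely many indivisible classes.
\end{Lemma}

\begin{proof}
For $j=k,k-1,\dots,0$, we partition $Q$ into a finite remainder and finitely
many classes, each of which is indivisible or omits $H_j$. For $j=k$, use the
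single class $Q$. The case $j=0$ proves the lemma, since a set omitting $H_0$
is empty.

Take the partition for $j+1$. Let $\theta(B,F)$ say that $B\setminus F$
contains no copy of $H_j$ lying in a single $F$-class. This is $\Pi^0_1$ and is
preserved when $F$ grows. We need the list of parts $B$ that satisfy
$\exists F\,\theta(B,F)$. Under $\ist$, it exists by bounded $\Sigma^0_2$
comprehension. Under the other hypothesis, a standard finite case distinction
lists the infinite parts. The union of the other parts is finite by $\bst$, and
we move it into the remainder. A second such case distinction then gives the
list.

By $\bst$, there is a single $F$ such that each listed $B$ satisfies
$\theta(B,F)$ and is a union of $F$-classes. Move $B\cap F$ into the remainder
and split $B\setminus F$ into $F$-classes. These omit $H_j$. An unlisted part
either was already indivisible, or omits $H_{j+1}$ and satisfies
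$\forall F\,\neg\theta(B,F)$, which again makes it indivisible.
\end{proof}

\begin{Theorem}[$\rca$]\label{thm-laminar}
Suppose that $Q$ omits $H_k$. Then $\Pf^\flat(Q)$ is a wqo under either of the
following assumptions.
\begin{enumerate}[(i)]
\item $\gdl$ holds.
\item $\ads$ holds and $Q$ omits the disjoint sum of $k$ copies of $C_k$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In both cases we have $\ads$, $\coh$, and $\bst$. Suppose that $(\bs a_n)$ is
an obstruction. Apply $\coh$ to the sets $\{n:\bs a_n\cap Y\neq\emptyset\}$
with $Y$ constructible, pass to the resulting subsequence, and replace $Q$ by
its support. The constructible sets of the new order are traces of
constructible sets of the old one. Thus we may assume that
$Q=\bigcup_n\bs a_n$ and that
\begin{equation}\label{eq-coh}
\text{each constructible set meets almost all $\bs a_n$ or only finitely many.}
\end{equation}
In particular, an infinite constructible set meets almost all $\bs a_n$.

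\begin{Claim}\label{claim-bound}
In case (ii), there are no $k\cdot|H_k|$ pairwise disjoint infinite classes.
\end{Claim}

\begin{proof}[Proof of claim]
Suppose that $B_i$, for $i<k\cdot|H_k|$, are such classes. Applying
\eqref{eq-coh} to their cofinite subsets, choose $n_0<n_1<\cdots$ and pairwise
distinct points $x^i_t\in\bs a_{n_t}\cap B_i$. After a standard number of
applications of Lemma~\ref{lem-ascend}, each sequence $(x^i_t)_t$ is ascending.

Put $i\sqsubseteq i'$ if $\forall s\exists t\,(x^i_s\leq_Qx^{i'}_t)$. This
relation is reflexive and transitive. It is antisymmetric because the $B_i$ are
disjoint and convex. Discard initial terms so that, when
$i\not\sqsubseteq i'$, no $x^i_s$ is below any $x^{i'}_t$. Then thin out so
that $x^i_s\leq_Qx^{i'}_t$ whenever $i\sqsubseteq i'$ and $s<t$. If $i\neq i'$
and $s\geq t$, then $x^i_s\nleq_Qx^{i'}_t$, since $x^i_s$ and $x^{i'}_s$ are
incomparable. Hence, for $i\neq i'$,
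\[
x^i_s\leq_Qx^{i'}_t\quad\Longleftrightarrow\quad
i\sqsubseteq i'\text{ and }s<t.
\]
The order $\sqsubseteq$ has an antichain of size $k$ or a chain of size
$|H_k|$. The former gives $k$ mutually incomparable copies of $C_k$ in $Q$. The
latter gives a copy of every intersection of two linear orders on $|H_k|$
points, and so a copy of $H_k$. Both are excluded.
\end{proof}

\begin{Claim}\label{claim-linear}
If $B$ is indivisible and $q\in B$, then either $q<_Q\bs a_n\cap B$ for almost
all $n$, or $\bs a_n\cap B<_Qq$ for almost all $n$.
\end{Claim}

\begin{proof}[Proof of claim]
Let $j$ witness indivisibility. Recursively choose pairwise disjoint copies
$K_t\subseteq B$ of $H_j$, with $K_t$ inside a single
$(\bigcup_{s<t}K_s)$-class. By $|H_j|$ applications of
Lemma~\ref{lem-ascend}, we may assume that corresponding points of these copies
form ascending sequences. For $s<t$, each point of $K_s$ is then below one
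point of $K_t$, and hence below all of them. So $K_0<_QK_1<_Q\cdots$.

As $B$ omits $H_{j+1}$, each $x\in B$ is comparable with a point of
$K_{s+1}\cup K_{s+2}$. Therefore
\begin{equation}\label{eq-ladder}
K_s<_Qx\quad\text{or}\quad x<_QK_{s+3}\qquad(x\in B,\ s\in\Nb).
\end{equation}
Call $x\in B$ \emph{low} if $x<_QK_s$ for some $s$, and \emph{high} otherwise.
There are infinitely many low points, and by \eqref{eq-ladder} they all lie
below every high point.

Suppose that $q$ is low, say $q<_QK_s$. The set of points above $K_{s+3}$ is
infinite and constructible, so it meets almost all $\bs a_n$. Such an antichain
$\bs a_n$ has no point below $K_{s+3}$. By \eqref{eq-ladder},
$q<_QK_s<_Q\bs a_n\cap B$.

Suppose that $q$ is high. The constructible set $Y=\{x\in B:x\not<_Qq\}$
consists of high points. Infinitely many $\bs a_n$ contain a low point and so
are disjoint from $Y$. By \eqref{eq-coh}, almost all $\bs a_n$ are disjoint
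from $Y$.
\end{proof}

Lemma~\ref{lem-partition} applies, by Lemma~\ref{lem-gdl} in case (i) and by
Claim~\ref{claim-bound} in case (ii). So partition $Q$ into a finite set $F$
and indivisible classes $B_0,\dots,B_{r-1}$. In case (ii), $r<k\cdot|H_k|$. By
\eqref{eq-coh} and $\bst$, after discarding initial terms we may assume that
$\bs a_n\cap F$ is constant and that every $\bs a_n$ meets every $B_i$. By
Claim~\ref{claim-linear} and $\bst$, we may recursively thin out the sequence
so that
\begin{equation}\label{eq-compare}
q<_Q\bs a_n\cap B_i\quad\text{or}\quad\bs a_n\cap B_i<_Qq
\qquad(m<n,\ i<r,\ q\in\bs a_m\cap B_i).
\end{equation}

Let $x^i_n$ be the numerically least element of $\bs a_n\cap B_i$. For each
$i$, the points $x^i_n$ are distinct and form a chain, which is a well-order
because $Q$ is a wqo. There are thus $m<n$ with $x^i_m\leq_Qx^i_n$ for all
$i<r$. In case (i) this follows from $\gdl$, and in case (ii) from a standard
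number of applications of $\ads$. No $q\in\bs a_m\cap B_i$ is strictly above
$x^i_n$, as it would then be strictly above $x^i_m\in\bs a_m$. So the first
alternative of \eqref{eq-compare} always holds for this $m$ and $n$. Hence
$\bs a_m\leq_Q^\flat\bs a_n$, a contradiction.
\end{proof}

\section{The reversals}\label{sec-reversals}

By Proposition~\ref{prop-compare}, it is enough to consider
$\upper(\Pf^\flat(Q))$. Fix a finite set $\FF$ of finite partial orders, and
let $\Phi(\FF)$ be the statement that $\upper(\Pf^\flat(Q))$ is Noetherian for
every $\FF$-free wqo $Q$. We write $E\da^\flat$ for downward closure in
$\Pf^\flat(Q)$.

\begin{Theorem}\label{thm-revACA}
If $\FF\cap\LL=\emptyset$, then $\Phi(\FF)$ implies $\aca$ over $\rca$.
\end{Theorem}

\begin{proof}
It suffices to show that every injection $f\colon\Nb\to\Nb$ has a range
\cite[Lemma~III.1.3]{Sim}. Let $P_n=\{y_n\}\oplus(\{x_n\}+\{z_n\})$ for each
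$n$. We use the order $Q=\Xi_f(P_0,x_0)$ of \cite[Definition~4.2]{FHMSV}. It is
the union of finite orders $Q_s$, where $Q_0=P_0$ and $Q_{s+1}$ arises by
substituting $\{x_n\}+P_{s+1}$ or $P_{s+1}+\{x_n\}$ for a point $x_n$ of $Q_s$,
the choice depending on $f$. In $\rca$, the space $\upper(\Pf^\flat(Q))$ is not
Noetherian \cite[proof of Theorem~4.5]{FHMSV}, and the range of $f$ exists if
$Q$ is not a wqo \cite[Lemma~4.4]{FHMSV}.

Each $Q_s$ is given by a term built from the points $x_n$ and $z_n$ using $+$
and the operations $\{y_n\}\oplus(\cdot)$, because the substitutions preserve
this form. So each $Q_s$ is laminar, and $Q$ omits $\mathsf N$ and
$C_2\oplus C_2$. Every member of $\FF$ contains one of these two orders. Hence
$Q$ is $\FF$-free, and $\Phi(\FF)$ shows that $Q$ is not a wqo.
\end{proof}

\begin{Theorem}\label{thm-revB}
If $\FF\cap\CC_1=\emptyset$, then $\Phi(\FF)$ implies $\bst$ over $\rca$.
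\end{Theorem}

\begin{proof}
Suppose that $g\colon\Nb\to r$ takes each value only finitely often. Order
$L=\Nb\cup\{\top\}$ with $\top$ greatest and with $m<_Ln$ if $g(m)<g(n)$, or if
$g(m)=g(n)$ and $m>n$. Along a descending sequence, $g$ would eventually be
constant, so $L$ is a well-order. Let $Q$ be the disjoint sum of $L$ and an
antichain $\{y_i:i<r\}$. It is $\FF$-free. It is also a wqo, since a bad
sequence is injective and so would eventually lie in $L$.

Let $\ell(i,n)$ be the largest number $m<n$ with $g(m)=i$, or $\top$ if there
is none. Put
\[
E_n=\{\{\ell(i,n),y_i\}:i<r\}.
\]
In passing from $n$ to $n+1$, the value $\ell(i,n)$ strictly decreases in $L$
for $i=g(n)$ and is unchanged for the other $i$. As the $y_i$ are isolated
points, $E_{n+1}\da^\flat\subsetneq E_n\da^\flat$ for every $n$. This
contradicts $\Phi(\FF)$.
\end{proof}

\begin{Theorem}\label{thm-revProd}
Over $\rca$, the statement $\Phi(\FF)$ implies $\ads$ if
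$\FF\cap\CC_2=\emptyset$, and implies $\gdl$ if $\FF\cap\CC=\emptyset$.
\end{Theorem}

\begin{proof}
Let $L_0,\dots,L_{r-1}$ be well-orders, with $r=2$ in the first case. By
Lemma~\ref{lem-gdl}, in both cases it suffices to show that their product is a
wqo. Let $L_i'$ be $L_i\times\{0,1\}$, ordered lexicographically, with a new
greatest element $\top_i$. Regard these chains as disjoint, and put
$Q=\bigoplus_{i<r}L_i'$. Then $Q$ is $\FF$-free. It is a wqo by the pigeonhole
principle for $r$ colors, which Theorem~\ref{thm-revB} supplies in the second
case.

Given a sequence $(u_n)$ in $\prod_iL_i$, put
\[
\bs b_n=\{(u_n(i),1):i<r\},\qquad
\bs e_{m,i}=\{(u_m(i),0)\}\cup\{\top_{i'}:i'\neq i\},
\]
and let $V_m$ be the complement of $\{\bs e_{m,i}:i<r\}\da^\flat$. We have
$\bs b_n\leq_Q^\flat\bs e_{m,i}$ exactly when $u_n(i)<_{L_i}u_m(i)$. So
$\bs b_n\in V_m$ exactly when $u_m\leq u_n$ coordinatewise. By $\Phi(\FF)$,
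some $V_n$ is contained in $\bigcup_{m<n}V_m$. Since $\bs b_n\in V_n$, there is
an $m<n$ with $u_m\leq u_n$.
\end{proof}

\begin{Theorem}\label{thm-main}
Let $\FF$ be a finite set of finite partial orders. For each of the five
choices of $\XX$, the statement ``if $Q$ is an $\FF$-free wqo, then $\XX(Q)$ is
Noetherian'' is, over $\rca$,
\begin{enumerate}[(i)]
\item equivalent to $\aca$ if $\FF$ does not meet $\LL$;
\item equivalent to $\gdl$ if $\FF$ meets $\LL$ but not $\CC$;
\item equivalent to $\ads$ if $\FF$ meets $\LL$ and $\CC$ but not $\CC_2$;
\item equivalent to $\bst$ if $\FF$ meets $\LL$ and $\CC_2$ but not $\CC_1$;
\item provable if $\FF$ meets $\CC_1$ and $\CC_2$.
\end{enumerate}
The same holds for ``if $Q$ is an $\FF$-free wqo, then $\Pf^\flat(Q)$ is a
wqo.''
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop-compare}, the last statement implies each of the other
five, and each of those implies $\Phi(\FF)$. The reversals are therefore
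Theorems~\ref{thm-revACA}, \ref{thm-revB}, and~\ref{thm-revProd}.

For the forward directions, choose $k\geq2$ so large that the members of $\FF$
in $\LL$, $\CC$, $\CC_2$, and $\CC_1$ embed, respectively, in $H_k$, in the
disjoint sum of $k$ copies of $C_k$, in $C_k\oplus C_k$, and in
$C_k\oplus A_k$. Then use \cite[Theorem~2.5]{FHMSV} for (i),
Theorem~\ref{thm-laminar} for (ii) and (iii), Theorem~\ref{thm-bst} for (iv),
and Theorem~\ref{thm-rca} for (v).
\end{proof}

\section{Other hypotheses}\label{sec-other}

\subsection{Noetherian spaces in place of well-quasi-orders}

Let $W(A)$ denote the finite subsets of $A$, the finite words over $A$, or the
finite ordered trees labeled by $A$. A \emph{morphism} between two such objects
is, respectively, an arbitrary map, a strictly increasing map of positions, or
a homeomorphic embedding of trees. Elements of a set count as their own labels.
For a quasi-order $Q$, put $v\leq w$ in $W(Q)$ if some morphism from $v$ to $w$
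weakly increases labels. This gives $\Pf^\flat(Q)$ and the orders of Higman and
Kruskal.

Let $X$ be a countable second-countable space with base $(U_i)_{i\in I}$. For
$p\in W(I)$, let $[p]$ be the set of $w\in W(X)$ admitting a morphism from $p$
that sends each position labeled $i$ to one with label in $U_i$. Give $W(X)$
the base of finite intersections of the sets $[p]$. We obtain the lower
Vietoris, word, and tree topologies of \cite[Section~9.7]{GL13}. The lower
Vietoris topology on all of $\Ps(X)$ is generated in the same way by the sets
$\{A:A\cap U_i\neq\emptyset\}$. For $X=\alex(Q)$, it is the topology that
\eqref{eq-base} assigns to $\upper(\Ps^\flat(Q))$.

The construction below is similar in spirit to Pouzet's method of replacing a
binary relation by a partial order (see \cite{M94}).

\begin{Theorem}[$\rca$]\label{thm-top}
For each of the three choices of $W$, the following are equivalent.
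\begin{enumerate}[(i)]
\item If $Q$ is a wqo, then $W(Q)$ is a wqo.
\item If $X$ is a Noetherian countable second-countable space, then $W(X)$ is
Noetherian.
\end{enumerate}
For finite sets and for words, (ii) is equivalent to $\aca$, as is (ii) with
$\Ps(X)$ in place of $W(X)$.
\end{Theorem}

\begin{proof}
For (ii)$\Rightarrow$(i), take $X=\alex(Q)$. Then $[p]$ is the upward closure
of $p$, so a bad sequence gives a strictly ascending sequence of open sets.

For (i)$\Rightarrow$(ii), quasi-order $Q=X\times\Nb$ by
\[
(x,m)\leq_Q(y,n)\quad\Longleftrightarrow\quad
m\leq n\text{ and }(\forall i\in I\cap[0,m))(x\in U_i\rightarrow y\in U_i).
\]
We check that no sequence $((x_s,m_s))_s$ is bad. If the $m_s$ are bounded, two
terms agree in $m_s$ and in membership in each $U_i$ with $i<m_s$, and we are
done. Otherwise we may assume that $m_s$ increases. Using the intersection
function that comes with the base, compute a basic neighborhood $G_s$ of $x_s$
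contained in every $U_i$ with $i<m_s$ and $x_s\in U_i$. Since $X$ is
Noetherian, $x_t\in G_s$ for some $s<t$. Then $(x_s,m_s)\leq_Q(x_t,m_t)$.

If $W(X)$ is not Noetherian, a search gives basic open sets $V_s$ and points
$w_s\in V_s\setminus\bigcup_{t<s}V_t$. Let $m_s$ exceed all the labels in the
code for $V_s$. Obtain $w_s'\in W(Q)$ by replacing each label $x$ of $w_s$ with
$(x,m_s)$. If $w_t'\leq w_s'$, then composing morphisms shows that
$w_s\in V_t$. So $(w_s')$ is bad, contradicting (i).

Statement (i) is equivalent to $\aca$ for finite sets
\cite[Theorem~2.5]{FHMSV} and for words \cite[Theorem~X.3.22]{Sim}. Finally,
$\Ps(X)$ is Noetherian exactly when $\Pf(X)$ is. Indeed, a set in a basic open
set has a finite subset in it, while lying outside a basic open set passes to
subsets.
\end{proof}

\subsection{Better-quasi-orders}

As in \cite{M05,FHMSV}, assertions about $\Ps^\flat(Q)$ here refer to sequences
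or arrays of subsets of $Q$, with $\leq_Q^\flat$ given by its defining formula.

\begin{Proposition}\label{prop-bqo}
The following are equivalent over $\rca$.
\begin{enumerate}[(i)]
\item $\aca$.
\item If $Q$ is a bqo, then $\Ps^\flat(Q)$ is a bqo.
\item If $Q$ is a well-order, then $\Ps^\flat(Q)$ is a wqo.
\end{enumerate}
\end{Proposition}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is \cite[Theorem~5.4]{M05}. Since $\rca$
proves that well-orders are bqo's and that bqo's are wqo's~\cite{M05}, (ii)
implies (iii).

Assume (iii), and suppose that an injection $f$ has no range. For $s<t$, put
$t<_Ls$ if $f(s)<f(u)$ for all $u\in(s,t]$, and $s<_Lt$ otherwise. This is the
linear order $\Xi_f(\{x\},x)$, and it is a well-order by
\cite[Lemmas~4.3 and~4.4]{FHMSV}. Order $Q=\{(s,n):n\leq s\}$ first by $s$
according to $L$, and then by \emph{decreasing} $n$. Each point of $L$ has been
replaced by a finite chain, so $Q$ is a well-order. Define
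\[
Y_n=\{(s,n)\in Q:f(s)<f(u)\text{ for all }u\in[n,s)\}.
\]
For a given $n$, let $t_n$ be the point at which $f$ attains its minimum on
$[n,\infty)$. Then $(t_n,n)\in Y_n$. Any other $(s,n)\in Y_n$ has $s<t_n$ and
$f(t_n)<f(s)$, so $s<_Lt_n$. Thus $(t_n,n)$ is the greatest element of $Y_n$.

If $m<n$, then $t_m\leq t_n$, and the choice of $t_m$ gives $t_n\leq_Lt_m$.
Hence $(t_n,n)<_Q(t_m,m)$, and $Y_m\nleq_Q^\flat Y_n$. The sequence $(Y_n)$
exists by $\Delta^0_1$ comprehension and is bad, contradicting (iii).
\end{proof}

\end{document}
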